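# Class Numbers of Finite Groups and of Their Sylow Subgroups via Crossed Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pyber asked whether the number of conjugacy classes of a finite group is at most the product of the class numbers of its Sylow subgroups. In this paper, we prove this inequality up to an absolute exponent for all finite groups. The main tool is a descent procedure that removes the solvable radical, without decreasing the global count and without changing the Sylow counts. We also obtain the exact inequality for every extension of a solvable group by $\mathrm{SL}_2(2^f)$ or by a Suzuki group. The exact inequality for an arbitrary finite group is not settled here.

## 1. Introduction

It has been known since the work of Frobenius [5] that the number $k(G)$ of conjugacy classes of a finite group $G$ can be read from the set $\mathrm{Com}(G)$ of its commuting pairs,

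$$|\mathrm{Com}(G)|=|G|\,k(G). \tag{1}$$

In other words, $k(G)$ is the weighted number of principal $G$-bundles on the torus, the simplest partition function of finite gauge theory [2]. Every element of $G$ is the product of its commuting $p$-parts, so it is natural to compare this count with the counts for the Sylow subgroups. Choose a Sylow $p$-subgroup $P_p$ for each prime $p$, and write

$$\Pi(G)=\prod_p k(P_p).$$

In the Kourovka Notebook [10, Problem 14.74], Pyber asked whether every finite group satisfies

$$k(G)\le \Pi(G). \tag{2}$$

Upper bounds for $k(G)$ in terms of subgroups have been studied extensively (see, for instance, [12, 13, 14]). Two general methods bear on (2).

- *The index method.* Gallagher [6] showed that $k(G)\le |G:H|\,k(H)$ for a subgroup $H$, and that $k(G)\le k(N)\,k(G/N)$ for a normal subgroup $N$. This gives (2) for groups with a Sylow tower, and for groups with non-abelian Sylow subgroups at no more than one prime. In general, it involves the orders of the Sylow subgroups instead of their class numbers.

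- *The local method.* Choosing the $p$-parts of an element one after another gives $k(G)\le\prod_p k(Q_p)$ for some subgroups $Q_p\le P_p$. As far as we know, this argument is due to Robinson; see [15]. It gives no control over the $Q_p$, and $k(Q)$ is not polynomially bounded by $k(P)$ for $Q\le P$. Indeed, the groups of Kovács and Leedham-Green [11] have order $p^p$ and fewer than $p^3$ classes, while every group of order $p^p$ has an abelian subgroup of order at least $p^{\sqrt p}$.

Beyond these methods, Benesh and Van [1] verified (2) for symmetric and alternating groups. We are not aware of an earlier bound for $k(G)$ that is polynomial in $\Pi(G)$ and valid for all finite groups. The purpose of this work is to provide one.

**General results.** Denote by $R(G)$ the solvable radical of $G$. Our first result is that the subgroups in the local method can be chosen to contain all of $P_p\cap R(G)$.

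**Theorem A** (Corollary 3.5). *For every finite group $G$, there are subgroups $Q_p$ with $P_p\cap R(G)\le Q_p\le P_p$ such that $k(G)\le\prod_p k(Q_p)$. In particular,*
$$k(G)\le |G:R(G)|\;\Pi(G).$$

We then show that the index of the radical is itself controlled by the class numbers of the Sylow subgroups. This leads to the main theorem of the paper.

**Theorem B** (Theorem 5.1). *There is an absolute constant $c$ such that every finite group $G$ satisfies*
$$k(G)\le \Pi(G)\cdot\Pi\big(G/R(G)\big)^{c}\le \Pi(G)^{c+1}.$$

**Exact results.** The proof of Theorem A turns (2) into a question about permutation actions of $G/R(G)$. For two infinite families of simple groups we can answer it using fixed point ratios.

**Theorem C** (Corollary 5.5). *Let $G$ be a finite group such that $G/R(G)$ is isomorphic to $\mathrm{SL}_2(2^f)$ with $f\ge2$, or to $\mathrm{Sz}(2^f)$ with $f\ge 3$ odd. Then $k(G)\le\Pi(G)$.*

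Nothing is assumed here about the radical or the extension. For instance, Theorem C covers every group with a solvable normal subgroup whose quotient is $A_5$.

These results fall short of a full answer to Pyber's question, since we do not prove that one can take $c=0$. The classification of finite simple groups is used only for Theorem B.

**Structure of the document.** Section 2 sets up the counting problem in terms of crossed sets. In Section 3 we construct the descent through a solvable normal subgroup and prove Theorem A. Section 4 bounds the index of the radical. Theorems B and C are proved in Section 5.

## 2. Crossed sets and class numbers

All groups and sets in this paper are finite. We write $x_p$ for the $p$-part of a group element $x$, $n_p$ for the $p$-part of an integer $n$, and $X/K$ for the set of orbits of $K$ on $X$. By (1), every subgroup $H\le G$ satisfies

$$k(H)\le |G:H|\,k(G). \tag{3}$$

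In particular, $k(G)\ge |A|/|G:A|$ for $A$ abelian. Class numbers do not increase under quotients, so $\Pi(G/N)\le\Pi(G)$.

### 2.1. Systems of crossed sets

We use the following variant of the crossed $G$-sets of Freyd and Yetter [4].

**Definition 2.1.** A *$p$-crossed $G$-set* is a $G$-set $Y$ with a map $h:Y\to G$, called the *holonomy*, such that for all $y\in Y$ and $g\in G$,

- $h(y)$ is a $p$-element and $h(y)\,y=y$,
- $h(gy)=g\,h(y)\,g^{-1}$.

An *isomorphism* is an equivariant bijection preserving $h$.

For a subgroup $Q\le G$, the *restriction* $Y|_Q=h^{-1}(Q)$ is a $p$-crossed $Q$-set. For a normal subgroup $N$, the set $Y/N$ is a $p$-crossed $G/N$-set with holonomy $Ny\mapsto h(y)N$.

Fix a finite set $\pi$ of primes containing all prime divisors of $|G|$. We keep the same $\pi$ when passing to quotients of $G$.

**Definition 2.2.** A *system* over $G$ is a family $\mathbf Y=(Y_p)_{p\in\pi}$, where $Y_p$ is a $p$-crossed $G$-set. A tuple $(y_p)\in\prod_pY_p$ is *compatible* if $h(y_p)\,y_q=y_q$ for all $p,q$. We denote by $Z(\mathbf Y)$ the number of $G$-orbits of compatible tuples.

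An element that fixes $y$ commutes with $h(y)$. Hence the holonomies of a compatible tuple commute, and they are the $p$-parts of their product $x$. Conversely, if $h(y_p)=x_p$ for all $p$, then $(y_p)$ is compatible exactly when $x$ fixes every $y_p$.

**Example 2.3.** Let $Y_p$ be the set of $p$-elements of $G$, with the conjugation action and $h(y)=y$. Compatible tuples correspond to elements of $G$, so $Z(\mathbf Y)=k(G)$. For a $p$-subgroup $Q$, the restriction $Y_p|_Q$ is $Q$ acting on itself by conjugation.

The local method of the introduction applies to any system.

**Proposition 2.4.** *For every system $\mathbf Y$ over $G$, there are subgroups $Q_p\le P_p$ such that*
$$Z(\mathbf Y)\le\prod_{p\in\pi}\big|(Y_p|_{Q_p})/Q_p\big|.$$

*Proof.* Choose $Q_p$ maximizing $|(Y_p|_Q)/Q|$ among all $p$-subgroups $Q$. This number is invariant under conjugating $Q$, so we may take $Q_p\le P_p$.

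Build a compatible tuple one prime at a time. Suppose that some entries have been chosen, with joint stabilizer $K$, and let $p$ be the next prime. The entry $y_p$ must satisfy $h(y_p)\in K$. By Sylow's theorem, every $K$-orbit of such elements meets $Y_p|_Q$, where $Q$ is a fixed Sylow $p$-subgroup of $K$. Thus each orbit of partial tuples has at most $|(Y_p|_Q)/Q|$ extensions, and the bound follows. ∎

### 2.2. Affine actions

We will need two standard facts. Suppose that $K$ acts by automorphisms on an abelian group $M$. An action of $K$ on an $M$-torsor $\Omega$ is *affine* if $g(m\omega)=g(m)\,g(\omega)$.

**Lemma 2.5.** *For an affine action, $|\Omega/K|\le|M/K|$. If $|K|$ and $|M|$ are coprime, then $K$ has a fixed point in $\Omega$.*

*Proof.* For $g\in K$, the fixed set $\Omega^g$ is either empty or an $M^g$-torsor. The inequality follows by counting orbits through fixed points. The second statement is the vanishing of $H^1(K,M)$. ∎

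**Lemma 2.6.** *Let $N$ be a normal $p$-subgroup of $G$, and let $K\le G$. Two $p'$-elements $s,s'\in K$ with $sN=s'N$ are conjugate under $K\cap N$.*

*Proof.* Both $\langle s\rangle$ and $\langle s'\rangle$ complement $K\cap N$ in $\langle s\rangle(K\cap N)$. By the Schur–Zassenhaus theorem, they are conjugate under $K\cap N$. The conjugating element takes $s$ to $s'$, because $\langle s'\rangle$ has only one element in $sN$. ∎

## 3. Descent through the solvable radical

In this section, we move a system from $G$ to a quotient of $G$. Until Section 3.4, fix a system $\mathbf Y$ over $G$, a prime $p$, and an abelian normal $p$-subgroup $N$. We use bars for images in $\bar G=G/N$.

### 3.1. Linearization

At the prime $p$ we shall simply take $N$-orbits. At a prime $q\ne p$ this would lose information, so we replace each orbit by its group of translations.

To be precise, let $O\subseteq Y_q$ be an $N$-orbit, and let $y\in O$. Since $N$ is abelian, the stabilizer $N_y$, the coset $\bar h(O)=h(y)N$ and the centralizer $C_N(h(y))$ depend only on $O$. As $N_y\le C_N(h(y))$, we can set

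$$M_O=C_N(h(y))/N_y .$$

Conjugation by $g\in G$ induces an isomorphism $M_O\to M_{gO}$, which is the identity for $g\in N$.

For a $q$-element $u$ in the coset $\bar h(O)$, put $O_u=\{y\in O: h(y)=u\}$. This set is non-empty by Lemma 2.6. If $y\in O_u$ and $n\in N$, then $ny\in O_u$ exactly when $n$ centralizes $u$. Therefore $O_u$ is an $M_O$-torsor.

**Definition 3.1.** The *linearization* of $\mathbf Y$ along $N$ is the system $\mathbf Y'$ over $\bar G$ given by

- $Y'_p=Y_p/N$,
- $Y'_q=\{(O,m): O\in Y_q/N,\ m\in M_O\}$ with $h(O,m)=\bar h(O)$, for $q\neq p$.

Note that $\bar h(O)$ fixes $O$ and acts trivially on $M_O$, so $Y'_q$ is indeed a $q$-crossed $\bar G$-set.

### 3.2. Comparison on Sylow subgroups

**Proposition 3.2.** *For every $q\in\pi$ and every Sylow $q$-subgroup $P$ of $G$, there is an isomorphism of $q$-crossed $\bar P$-sets*
$$Y'_q|_{\bar P}\cong (Y_q|_P)/(P\cap N).$$

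*Proof.* If $q=p$, then $N\le P$ and the claim follows from the definition.

Let $q\ne p$, so that $P\cong\bar P$. Consider the $N$-orbits $O$ with $\bar h(O)\in\bar P$, and let $u(O)\in P$ be the lift of $\bar h(O)$. Then, with $O$ running over these orbits,

$$Y_q|_P=\bigsqcup_O O_{u(O)},\qquad Y'_q|_{\bar P}=\bigsqcup_O \{O\}\times M_O .$$

The stabilizer $P_O$ centralizes $u(O)$ and acts affinely on $O_{u(O)}$. By Lemma 2.5, it fixes a point $y_O$. Choose such a point for one $O$ in each $P$-orbit. The rule $g(O,m)\mapsto g\,(m\,y_O)$, for $g\in P$, is then a well-defined equivariant bijection, and it preserves holonomies. ∎

### 3.3. Comparison of the global counts

**Proposition 3.3.** *We have $Z(\mathbf Y)\le Z(\mathbf Y')$.*

*Proof.* Consider tuples $\beta=(y_p,(O_q)_{q\ne p})$ with $y_p\in Y_p$ and $O_q\in Y_q/N$, and put $\bar\beta=(Ny_p,(O_q)_{q\neq p})$. The map $\beta\mapsto\bar\beta$ is a bijection on $G$-orbits. The stabilizer $K$ of $\beta$ in $G$ maps onto the stabilizer $\bar K$ of $\bar\beta$ in $\bar G$.

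Let $\Omega$ be the set of compatible tuples of $\mathbf Y$ over $\beta$, and let $\Omega'$ be the set of compatible tuples of $\mathbf Y'$ over $\bar\beta$. It is enough to prove that

$$|\Omega/K|\le|\Omega'/\bar K|,$$

and we may assume that $\Omega$ is non-empty.

To a tuple in $\Omega$, attach the $p'$-element $\prod_{q\neq p}h(y_q)$. It fixes every entry, so it lies in $K$. Its image in $\bar G$ is $\prod_{q\ne p}\bar h(O_q)$, which depends only on $\beta$. By Lemma 2.6, all the elements attached in this way are conjugate under $K\cap N$.

Fix one of them, $s$. Let $\Omega_s\subseteq\Omega$ be the set of tuples to which $s$ is attached, and put $C=C_K(s)$. The assignment is $K$-equivariant, so

$$K=(K\cap N)\,C\qquad\text{and}\qquad |\Omega/K|=|\Omega_s/C|.$$

Now put $x=h(y_p)\,s$. This element fixes $\beta$ and is centralized by $C$. By the description of compatibility after Definition 2.2,

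$$\Omega_s\cong\prod_{q\ne p}\big((O_q)_{s_q}\big)^{x},\qquad \Omega'\cong\prod_{q\ne p}(M_{O_q})^{x}.$$

The first set is non-empty, so it is a torsor under the second, and $C$ acts on it affinely. Since $C$ maps onto $\bar K$, Lemma 2.5 gives $|\Omega_s/C|\le|\Omega'/C|=|\Omega'/\bar K|$. ∎

### 3.4. The descent theorem

**Theorem 3.4.** *Let $R$ be a solvable normal subgroup of $G$, and use bars for images in $G/R$. There is a system $\mathbf Y$ over $G/R$ with the following properties.*

1. *$k(G)\le Z(\mathbf Y)$.*
2. *For every $p\in\pi$ and every Sylow $p$-subgroup $P$ of $G$, the crossed $\bar P$-set $Y_p|_{\bar P}$ is isomorphic to the set of $(P\cap R)$-conjugacy classes of elements of $P$, with the projection to $\bar P$ as holonomy.*

*Proof.* Choose a series $1=R_0\le\dots\le R_t=R$ of normal subgroups of $G$ whose factors are abelian of prime power order. Start with the system of Example 2.3, and linearize successively along $R_1/R_0,\dots,R_t/R_{t-1}$. Property 1 follows from Proposition 3.3. Property 2 follows from Proposition 3.2, because $P\cap R_i$ maps onto the intersection of $R_i/R_{i-1}$ with the image of $P$. ∎

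**Corollary 3.5.** *There are subgroups $Q_p$ with $P_p\cap R\le Q_p\le P_p$ such that*
$$k(G)\le\prod_pk(Q_p)\le|G:R|\;\Pi(G).$$

*Proof.* Apply Proposition 2.4 to the system of Theorem 3.4, and let $Q_p$ be the preimage in $P_p$ of the resulting subgroup $\bar Q_p\le\bar P_p$. By property 2, the $\bar Q_p$-orbits on $Y_p|_{\bar Q_p}$ are the conjugacy classes of $Q_p$. This proves the first inequality. The second follows from (3), since $|P_p:Q_p|\le|G:R|_p$. ∎

## 4. The index of the radical

The goal of this section is to bound $|G:R(G)|$ by a fixed power of $\Pi(G/R(G))$. We use the classification of finite simple groups, together with the following standard facts about a non-abelian simple group $S$ (see [7]).

- The group $\mathrm{Out}(S)$ is solvable, $|\mathrm{Out}(S)|\le|S|$, and $|\mathrm{Out}(S)|=O(\log|S|)$.
- If $S$ is of Lie type in characteristic $p$, then $|S|\le|S|_p^3$.

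### 4.1. Simple groups

Let $p$ divide $|S|$, let $\hat U$ be a Sylow $p$-subgroup of $\mathrm{Aut}(S)$, and put $U=\hat U\cap S$. Denote by $m_p(S)$ the number of conjugacy classes of $\hat U$ contained in $U$. Since $U\cap Z(\hat U)\neq1$ and $|\hat U:U|=|\mathrm{Out}(S)|_p$, we have

$$m_p(S)\ge p\qquad\text{and}\qquad m_p(S)\ge k(U)/|\mathrm{Out}(S)|_p. \tag{4}$$

**Definition 4.1.** Let $a>0$. A prime divisor $p$ of $|S|$ is *$a$-good* for $S$ if $m_p(S)\ge\max\{3,\,|S|_p^{\,a}\}$.

**Lemma 4.2.** *There are absolute constants $a,b>0$ such that every non-abelian simple group $S$ satisfies*
$$\prod_{p\ a\text{-good for }S}|S|_p\ \ge\ |S|^b.$$

*Proof.* The statement becomes weaker as $a$ and $b$ decrease. By (4), any odd prime divisor of a given $S$ is $a$-good once $a$ is small enough. We may therefore discard finitely many groups, and consider only alternating groups and groups of Lie type of large order.

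Let $S=A_d$ with $d\geq7$, let $p\le d$ be odd, and put $t=\lfloor d/p\rfloor$. Then $U$ has an abelian subgroup of order $p^t$, and $|U|=p^t(t!)_p\le p^{3t/2}$. By (3) and (4),

$$m_p(S)\ge k(U)\ge p^{t/2}\ge|U|^{1/3}.$$

Thus every odd prime divisor is $\tfrac13$-good. As $|S|_2\le2^d$, the odd part of $|S|$ exceeds $|S|^{1/2}$ for large $d$.

Now let $S$ be of Lie type over $\mathbb F_q$, and let $p$ be the characteristic. We claim that $k(U)\ge|U|^{a_0}$ for an absolute constant $a_0>0$.

If $S$ is exceptional, or classical of natural dimension $d<12$, then $k(U)\ge|Z(U)|\ge q$, while $|U|$ is at most a bounded power of $q$.

Suppose that $S$ is classical with $d\ge12$, and put $t=\lfloor(d-2)/6\rfloor$, so that $t\ge d/13$. Then $U$ maps onto the unitriangular group of degree $3t$ over $\mathbb F_{q'}$, with $q'\in\{q,q^2\}$. In the linear case this is immediate, and otherwise one uses the action on an invariant totally singular subspace. Following Higman [8], divide the matrices into $3\times3$ blocks of size $t$, and factor out the corner block. The two remaining off-diagonal blocks form an abelian subgroup of order $q'^{\,2t^2}$ and index $q'^{\,3t(t-1)/2}$. Hence $k(U)\ge q^{t^2/2}$. Since $|U|\le q^{d^2}$, the claim follows.

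Finally, $|\mathrm{Out}(S)|=O(\log|U|)$. So (4) shows that $p$ is $\tfrac{a_0}2$-good when $|S|$ is large, and we have $|S|_p\ge|S|^{1/3}$. ∎

### 4.2. Arbitrary groups

Fix $a$ and $b$ as in Lemma 4.2, and say *good* for $a$-good. Let $\nu(G)$ be the product of the orders of the non-abelian composition factors of $G$, counted with multiplicity.

**Proposition 4.3.** *Every group $G$ satisfies $\nu(G)\le\Pi(G)^{6/(ab)}$.*

*Proof.* Let $\nu_p(G)$ be the product of the numbers $|S|_p$ over those non-abelian composition factors $S$ for which $p$ is good. By Lemma 4.2, we have $\nu(G)^b\le\prod_p\nu_p(G)$. It is therefore enough to prove, for a Sylow $p$-subgroup $P$, that

$$\nu_p(G)\le k(P)^{6/a}. \tag{5}$$

Factor out the largest normal subgroup that has no composition factor for which $p$ is good. This preserves $\nu_p(G)$ and does not increase $k(P)$. We may thus assume that the socle of $G$ is $M=S_1\times\dots\times S_n$, where each $S_i$ is non-abelian simple and $p$ is good for it. In particular, $C_G(M)=1$.

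Let $K$ be the kernel of the action of $G$ on the $n$ factors. The group $K/M$ embeds in $\prod_i\mathrm{Out}(S_i)$, so it is solvable, while $G/K$ embeds in $\mathrm{Sym}(n)$. Since $(n!)_p\le p^{n/(p-1)}\le2^n$, we obtain

$$\nu_p(G)\le|M|_p\,(n!)_p\le|M|_p^2.$$

On the other hand, $P\cap M=U_1\times\dots\times U_n$, with $U_i$ a Sylow $p$-subgroup of $S_i$. The group $P\cap K$ acts on $S_i$ through a $p$-subgroup of $\mathrm{Aut}(S_i)$ containing $U_i$. Hence it has at least $\prod_im_p(S_i)$ orbits on $P\cap M$. Its index in $P$ is at most $2^n$, and $m/2\ge m^{1/3}$ for $m\ge3$. Consequently,

$$k(P)\ge\prod_{i=1}^n\frac{m_p(S_i)}2\ge\prod_{i=1}^n m_p(S_i)^{1/3}\ge|M|_p^{a/3}.$$

The last two displays give (5). ∎

**Lemma 4.4.** *Every group $G$ satisfies $|G:R(G)|\le\nu(G)^3$.*

*Proof.* We argue by induction on $|G|$, and may assume that $R(G)=1\ne G$. Let $M=S_1\times\dots\times S_n$ be the socle, and let $K$ be the kernel of the action on its factors. Then $K/M$ is solvable of order at most $|M|$.

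Write $L/K=R(G/K)$, so that $L/M=R(G/M)$. By a theorem of Dixon [3], a solvable subgroup of $\mathrm{Sym}(n)$ has order at most $24^{(n-1)/3}$. Hence $|L:K|\le|M|$, and

$$|G|\le|M|^3\,|G:L|\le|M|^3\,\nu(G/M)^3=\nu(G)^3. \qquad ∎$$

## 5. Applications

We now apply the descent theorem in two ways. Together with Section 4, it gives the polynomial bound. Together with information on the subgroups of $G/R(G)$, it gives the exact inequality.

### 5.1. The polynomial bound

**Theorem 5.1.** *Let $c=18/(ab)$. Every finite group $G$ satisfies*
$$k(G)\le\Pi(G)\cdot\Pi\big(G/R(G)\big)^c\le\Pi(G)^{c+1}.$$

*Proof.* Lemma 4.4 and Proposition 4.3, applied to $G/R(G)$, give $|G:R(G)|\le\Pi(G/R(G))^c$. The result follows from Corollary 3.5 and the inequality $\Pi(G/R(G))\le\Pi(G)$. ∎

### 5.2. A criterion for the exact inequality

For a non-empty $S$-set $X$ and $g\in S$, write $\mathrm{fpr}(g,X)=|X^g|/|X|$.

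**Proposition 5.2.** *Let $S$ be a group with nilpotent subgroups $A_1,\dots,A_m$ of pairwise coprime orders such that $\prod_i|A_i|=|S|$. Assume that every commuting pair of $S$ lies in a conjugate of some $A_i$. Suppose that there are positive real numbers $\omega_1,\dots,\omega_m$ with the following properties.*

*(a) For every $i$, we have $\prod_{j\ne i}\omega_j\ge|S:N_S(A_i)|$.*

*(b) For all $H\le S$, all $i\ne j$ and all $1\ne g\in A_i$,*
$$\omega_j\,\mathrm{fpr}(g,S/H)\le1+\frac32\sum_{1\ne z\in A_j}\mathrm{fpr}(z,S/H).$$

*Then $k(G)\le\Pi(G)$ for every group $G$ with a solvable normal subgroup $R$ such that $G/R\cong S$.*

*Proof.* Let $\mathbf Y$ be the system of Theorem 3.4. Choose the Sylow subgroups so that $\bar P_p\le A_i$ whenever $p$ divides $|A_i|$, and put $R_p=P_p\cap R$. Let $X_p=h^{-1}(1)\subseteq Y_p$. This is an $S$-set with $k(R_p)$ elements. We also set $X^{(i)}=\prod_{p\mid|A_i|}X_p$.

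*The Sylow counts.* For $(u,v)\in\mathrm{Com}(\bar P_p)$, define

$$w_p(u,v)=\frac{|\{y\in Y_p: h(y)=u,\ vy=y\}|}{k(R_p)}.$$

By Theorem 3.4, the numerator counts the $R_p$-classes in the coset $u$ that are fixed by $v$. Each such class accounts for exactly $|R_p|$ commuting pairs of $P_p$ over $(u,v)$. Hence $w_p(u,v)$ is the number of those pairs divided by $|\mathrm{Com}(R_p)|$.

The bijections $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,xy)$ of $\mathrm{Com}(P_p)$ now show that

$$w_p(z,z)=w_p(z,1)=w_p(1,z)=\mathrm{fpr}(z,X_p). \tag{6}$$

Moreover, by (1), the sum of all values of $w_p$ is $|\bar P_p|\,k(P_p)/k(R_p)$.

Define $\varepsilon_i\ge0$ by

$$1+\varepsilon_i=\sum_{(u,v)\in\mathrm{Com}(A_i)}\ \prod_{p\mid|A_i|}w_p(u_p,v_p).$$

Each $A_i$ is nilpotent, and $P_p=R_p$ for $p\nmid|S|$. Therefore

$$\prod_i(1+\varepsilon_i)=|S|\,\frac{\Pi(G)}{\Pi(R)}. \tag{7}$$

Keep only the pairs $(z,z)$, $(z,1)$ and $(1,z)$ in the definition of $\varepsilon_j$. By (6), and since $\mathrm{fpr}(z_p,X_p)\ge\mathrm{fpr}(z,X_p)$, we find

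$$\varepsilon_j\ge3\sum_{1\ne z\in A_j}\mathrm{fpr}(z,X^{(j)}).$$

Averaging (b) over the orbits of $X^{(j)}$, weighted by their sizes, gives

$$\omega_j\,\mathrm{fpr}(g,X^{(j)})\le1+\varepsilon_j/2\qquad\text{for } i\ne j \text{ and } 1\ne g\in A_i. \tag{8}$$

*The global count.* Counting orbits of compatible tuples through fixed points, we have

$$|S|\,\frac{Z(\mathbf Y)}{\Pi(R)}=\sum_{(u,v)\in\mathrm{Com}(S)}\ \prod_{p\in\pi}\frac{|\{y\in Y_p:h(y)=u_p,\ uy=vy=y\}|}{k(R_p)}. \tag{9}$$

The summand is invariant under conjugation, and equals $1$ at $(1,1)$. Let $(u,v)\neq(1,1)$ lie in $\mathrm{Com}(A_i)$, and let $g$ be a non-trivial one of $u,v$. The factor at $p$ is at most

- $w_p(u_p,v_p)$, if $p$ divides $|A_i|$,
- $\mathrm{fpr}(g,X_p)\le1$, otherwise.

Summing over the conjugates of each $A_i$, and using (8) and (a), we bound (9) by

$$1+\sum_i\varepsilon_i\prod_{j\ne i}\Big(1+\frac{\varepsilon_j}2\Big).$$

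For a non-empty set $I$ of indices, the coefficient of $\prod_{i\in I}\varepsilon_i$ in this expression is $|I|/2^{|I|-1}\le1$. So (9) is at most $\prod_i(1+\varepsilon_i)$. Comparing with (7), we conclude that $k(G)\le Z(\mathbf Y)\le\Pi(G)$. ∎

Note that (b) holds for $H=S$ as soon as $\omega_j\le|A_j|$. This will be the case below, so only proper subgroups need to be checked.

### 5.3. Two families of simple groups

**Example 5.3** ($\mathrm{SL}_2(q)$ with $q=2^f\ge4$). We use Dickson's description of this group [9, II.8]. Take as the $A_i$ a Sylow $2$-subgroup $U$ and the cyclic tori $T_-$ and $T_+$, of orders $q$, $q-1$ and $q+1$. Each of them is the centralizer of any of its non-trivial elements, and their conjugates cover $S$. Their normalizers have indices $q+1$, $q(q+1)/2$ and $q(q-1)/2$. Hence (a) holds for

$$\omega_U=q,\qquad\omega_-=q-1,\qquad\omega_+=(q+1)/2.$$

Let $H<S$. Denote by $\iota$ the number of involutions in $H$, and by $c_\pm$ the largest value of $|g^S\cap H|$ for $1\ne g\in T_\pm$. Non-trivial elements of odd order are conjugate exactly when they have the same trace. The possible subgroups thus give the following upper bounds.

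| $H$ | $\iota$ | $c_-$ | $c_+$ |
|---|---|---|---|
| contained in a Borel subgroup | $q-1$ | $2\iota+2$ | $0$ |
| contained in $D_{2(q\pm1)}$ | $q+1$ | $2$ | $2$ |
| $\mathrm{SL}_2(q_0)$ with $q_0^2\le q$ | $q_0^2-1$ (exactly) | $q_0(q_0+1)$ | $q_0(q_0-1)$ |

In every case,

$$\iota\le q+1,\qquad c_+\le q-1,\qquad c_-\le\min\{2q,\,2\iota+2\}.$$

The class sizes of non-trivial elements of $U$, $T_-$ and $T_+$ are $q^2-1$, $q(q+1)$ and $q(q-1)$. Their fixed point ratios on $S/H$ are therefore at most $1/(q-1)$, $2/(q+1)$ and $1/q$, respectively.

The left-hand side of (b) is then at most $1$, except possibly when $A_j=U$ and $g\in T_-$. In that case, (b) reads $c_-\le q+1+\tfrac32\iota$. This follows from $c_-\le2\iota+2$ and $\iota\le q+1\le2(q-1)$.

**Example 5.4** ($\mathrm{Sz}(q)$ with $q=2^f\ge8$). We use the results of Suzuki [16]. Put $r=\sqrt{2q}$. Take as the $A_i$ a Sylow $2$-subgroup $U$, of order $q^2$, and the cyclic subgroups of orders $q-1$ and $q\pm r+1$. Each contains the centralizer of any of its non-trivial elements, and their conjugates cover $S$. Each of the three cyclic subgroups $T$ has index at least $2$ in its normalizer. Hence (a) holds for

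$$\omega_U=q^2/2,\qquad\omega_T=|T|.$$

All four weights are at most $q^2/2$. So (b) will follow if $\mathrm{fpr}(g,S/H)\le2/(q^2+1)$ for every $g\ne1$ and every maximal subgroup $H$.

For a Borel subgroup this holds because $g$ fixes at most two of the $q^2+1$ points. Any other maximal subgroup is one of

$$D_{2(q-1)},\qquad C_{q\pm r+1}\rtimes C_4,\qquad \mathrm{Sz}(q_0)\ \text{ with } q_0^3\le q.$$

Each of these has order at most $q(q-1)$ and contains at most $2(q-1)$ involutions. The involutions of $S$ form a single class, of size $(q-1)(q^2+1)$. Every other non-trivial element has a centralizer of order at most $2q$, and hence at least $q(q-1)(q^2+1)/2$ conjugates. In both cases, $|g^S\cap H|/|g^S|\le2/(q^2+1)$, as required.

**Corollary 5.5.** *If $G/R(G)$ is isomorphic to $\mathrm{SL}_2(2^f)$ with $f\ge2$, or to $\mathrm{Sz}(2^f)$ with $f\ge3$ odd, then $k(G)\le\Pi(G)$.*

*Proof.* Combine Proposition 5.2 with Examples 5.3 and 5.4. ∎

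**Remark 5.6.** By Theorem 3.4, a positive answer to Pyber's question would follow if Proposition 2.4 held with $Q_p=P_p$ for the descended systems over $G/R(G)$. Our linearization needs an abelian normal subgroup, and we do not know a substitute for it at a non-abelian chief factor.
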